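\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathfrak}
\newcommand{\KK}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hor}{\mathcal{H}or}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Horospherical coverings for linear algebraic groups]{Horospherical coverings of cotangent bundles for arbitrary linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
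For a connected reductive group $G$, theorems of E.B.Vinberg, D.A.Timashev and V.S.Zhgoon cover the cotangent bundle of a $G$-variety $X$ by the cotangent bundle of a variety of horospheres. The Galois group is the little Weyl group $W_X$. We remove the assumption that $G$ is reductive. For any connected linear algebraic group we define $W_X$ and construct two families of unipotent orbits in $X$ that give rational symplectic Galois coverings of $T^*X$. The first covering has group exactly $W_X$. The second family is parameterized by a horospherical variety. The two coincide for reductive and for solvable groups, and an example shows that in general no covering has both properties. As an application, a general linear form vanishing on an algebraic subalgebra of $\f g$ admits a polarization.
\end{abstract}

\maketitle

Let $G$ be a connected linear algebraic group and $X$ a smooth irreducible $G$-variety. When $G$ is reductive, the Hamiltonian variety $T^*X$ has a simple model. E.B.Vinberg \cite{vin} showed for quasiaffine $X$ that the generic horospheres give a rational symplectic Galois covering $T^*\Hor\dto T^*X$, whose group is the little Weyl group $W_X$ of F.Knop \cite{K1,K2}. D.A.Timashev \cite{tim} enlarged the class of varieties, and V.S.Zhgoon \cite[\S\S5--7]{zh} obtained the theorem for every $X$ by means of nongeneric horospheres. The later study of cotangent bundles over nonclosed fields by F.Knop and V.S.Zhgoon \cite{KZ} also concerns reductive groups. This theory rests on the local structure theorem and on the quotient $\f g^*\to\f t^*/W$, and we know of no version of the covering theorem for other groups.

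Our aim is to drop the hypothesis on $G$. We define $W_X$ as the monodromy group of the characters of $G_{\mu(\eta)}^\circ/G_\eta^\circ$, where $\eta$ is a general covector and $\mu$ is the moment map. We define horospherical varieties by letting polarizations play the role of parabolic subalgebras. Both notions are the usual ones for reductive groups. Theorem \ref{main} states that the canonical $W_X$-covering of $T^*X$ is always the cotangent bundle of a variety parameterizing unipotent orbits in $X$. After a further finite covering, which keeps the Galois property, this variety can be replaced by a horospherical one.

One would like to dispense with the further covering, and so to have the reductive theorem word for word. This is possible for reductive groups, for solvable groups, and for effective actions of groups whose unipotent radical is a Heisenberg group. It is impossible in general (Theorem \ref{sharp}). We do not determine the least degree of the further covering. We also show that every finite subgroup of $GL_n(\mathbb Z)$ is a little Weyl group, and that general elements in the image of the moment map are polarizable.

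Several tools are borrowed. Skew conormal bundles come from \cite{vin}. Proposition \ref{cell} adapts the use in \cite{tim} of the cross-sections of V.Guillemin and S.Sternberg \cite{GS}, allowing nongeneric orbits as in \cite{zh}. The induction in Section 3 is a geometric form of the reduction to Heisenberg groups in the orbit method of J.Dixmier and M.Duflo \cite{dix,duf}. Lemma \ref{terminal} is essentially due to F.Knop \cite{K3}.

Section 1 contains the definitions and the statements. Section 2 explains how to work fiber by fiber over a $G$-variety. In Section 3 Legendre transforms simplify the unipotent radical. The covering with group $W_X$ is constructed in Section 4, and the horospherical one in Section 5. Section 6 contains the examples.

\medskip
{\bf Notation and conventions.}
\smallskip

The ground field $\KK$ is algebraically closed of characteristic zero, and all groups are linear. Gothic letters denote Lie algebras, $H^\circ$ is the identity component and $H_u$ is the unipotent radical. The annihilator of $\f h\subset\f g$ is $\f h^\perp\subset\f g^*$. For $\xi\in\f g^*$ put $\omega_\xi(a,a')=\xi([a,a'])$, and let $\f h^\xi$ be the orthogonal space of $\f h$ for $\omega_\xi$. A \emph{polarization} of $\xi$ is a subalgebra $\f p$ with $\f p^\xi=\f p$. We write $\theta_X$ for the canonical $1$-form on $T^*X$, $\mu=\mu_X$ for the moment map, and $G*_HZ$ for a homogeneous bundle.

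All statements are birational, and $\sim$ denotes birational isomorphism. Varieties are irreducible unless they arise as fibers or preimages. We freely pass to dense invariant open subsets, regularize rational actions, and take Rosenlicht quotients. Subgroups and quotients that depend on a general point of a variety are constructed at its generic point and spread out. The \emph{Stein factorization} of a dominant map $Y\to B$ replaces $\KK(B)$ by its algebraic closure in $\KK(Y)$. It makes the general fibers irreducible.

\section{Symplectic coverings and the little Weyl group}

A \emph{symplectic covering} is a dominant $G$-equivariant map $\phi:T^*Y\dto T^*X$ with $\dim Y=\dim X$ and $\phi^*\theta_X=\theta_Y$. The moment map is obtained by evaluating $\theta$ on velocity fields, so $\mu_X\phi=\mu_Y$.

We recall a construction from \cite[\S4]{vin}, \cite[\S1]{tim}. Let $\cU\subset X\times Y$ be a $G$-stable subvariety dominating both factors, with fibers $\cH_y\subset X$. Its skew conormal bundle $HT^*X$ consists of the pairs $(\alpha,\beta)\in T_x^*X\times T_y^*Y$ such that $(x,y)\in\cU$ and $\alpha-\beta$ vanishes on $T_{(x,y)}\cU$. It is the disjoint union of the conormal bundles of the $\cH_y$. It has dimension $\dim X+\dim Y$, and $\theta_X,\theta_Y$ have the same pullback to it. If it maps birationally to $T^*Y$ and dominantly to $T^*X$, then $\cU$ \emph{defines} a symplectic covering.

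Every symplectic covering $\phi$ arises in this way. Indeed, let $\cU$ be the closure of the projection of its graph. The equality $\phi^*\theta_X=\theta_Y$ puts the general points of the graph in $HT^*X$, and the dimensions agree. We call $\phi$ \emph{unipotent} if $(G_y)_u$ has a dense orbit in $\cH_y$ for general $y$. Then $Y$ parameterizes a family of unipotent orbits in $X$, a general member being counted finitely many times.

\begin{definition}\label{defhor}
A $G$-variety $Y$ is \emph{horospherical} if for general $y\in Y$ there is a subalgebra $\f p$ with $[\f p,\f p]\subset\f g_y\subset\f p$ that is a polarization of a general element of $\f g_y^\perp$.
\end{definition}

In a reductive Lie algebra all polarizations are parabolic \cite{OW}. Conversely, by Richardson's theorem a parabolic $\f p$ polarizes a general element of $\f s^\perp$ whenever $[\f p,\f p]\subset\f s\subset\f p$. So for reductive $G$ the definition says that $G_y$ contains a maximal unipotent subgroup.

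The following facts are standard.

\begin{lemma}\label{flat}
Let $\eta\in T_x^*X$ be a general point of $T^*X$, $\xi=\mu(\eta)$ and $\Omega=\overline{\mu(T^*X)}$.

{\rm (a)} The algebra $\f g_\eta$ is the annihilator of $T_\xi\Omega$, and it contains $[\f g_\xi,\f g_\xi]$.

{\rm (b)} Every semisimple element of $G_x\cap G_\xi$ fixes $\eta$.
\end{lemma}

\begin{proof}
The image of $d_\eta\mu$ is $\f g_\eta^\perp$. The rank of $\omega_\zeta$ is constant for $\zeta\in\Omega$ near $\xi$, so the derivative of $\omega_\zeta$ along $\Omega$ vanishes on the kernel $\f g_\xi$. This gives (a). The kernel of $\mu:T_x^*X\to\f g^*$ is spanned by differentials of rational invariants, so $G_x$ acts on it trivially. Now (b) follows from complete reducibility.
\end{proof}

Thus $A_\eta=G_\xi^\circ/G_\eta^\circ$ is a commutative group. Put $\Lambda_\eta=\operatorname{Hom}(A_\eta,\mathbb G_m)\otimes\mathbb Q$. On a dense open subset of $T^*X$ these spaces form a $G$-equivariant local system $\Lambda$. Its monodromy is finite, because a torus splits over a finite extension.

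\begin{definition}
The \emph{little Weyl group} $W_X\subset GL(\Lambda_\eta)$ is the monodromy group of $\Lambda$. We denote by $\wh{T^*X}\to T^*X$ the corresponding Galois covering, that is, a connected component of the covering formed by all bases of the spaces $\Lambda_\eta$.
\end{definition}

Since $G$ is connected, it acts on $\wh{T^*X}$. Remark \ref{reductive} compares $W_X$ with Knop's group. By Lemma \ref{flat}(a), $\Lambda_\eta$ depends only on $\xi$ and $\Omega$. Hence \emph{a symplectic covering $T^*Y\dto T^*X$ factors through $\wh{T^*X}$ if and only if $W_Y=1$.}

We count $\mathbb G_a$ among the Heisenberg groups. An action of a connected group will be called a \emph{Jacobi action} if the unipotent radical is either trivial, or a Heisenberg group whose center acts nontrivially. Every action of a connected reductive group is a Jacobi action.

\begin{theorem}\label{main}
Let $G$ be a connected linear algebraic group and $X$ a smooth $G$-variety.

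{\rm (i)} There is a unipotent symplectic covering $T^*Y\dto T^*X$ that is birationally isomorphic to $\wh{T^*X}\to T^*X$. In particular it is Galois with group $W_X$, and $W_Y=1$.

{\rm (ii)} There are a generically finite dominant $G$-map $\wt Y\to Y$, a horospherical $G$-variety $\Hor$ and a symplectic covering $T^*\Hor\dto T^*\wt Y$ of degree one, such that the composition
$$T^*\Hor\dto T^*\wt Y\dto T^*Y\dto T^*X$$
is a unipotent symplectic Galois covering. Its group maps onto $W_X$.

{\rm (iii)} For a Jacobi action, and for solvable $G$, one can take $\wt Y=Y$. Then $T^*\Hor\dto T^*X$ has group $W_X$. For solvable $G$ this group is trivial.
\end{theorem}

\begin{theorem}\label{sharp}
There are a connected group $G$ and a homogeneous $G$-variety $X$ with $W_X=1$ such that every symplectic covering $T^*Y\dto T^*X$ with horospherical $Y$ has degree greater than one.
\end{theorem}

\section{Reduction to the fibers of an equivariant map}

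\begin{lemma}\label{relative}
Let $Y\to B$ and $Y'\to B$ be dominant maps with irreducible general fibers. Let $\cU\subset Y\times_BY'$ be a subvariety whose general fiber $\cU_b$ defines a symplectic covering $T^*Y'_b\dto T^*Y_b$ (for the trivial group). Then $\cU$ defines a symplectic covering $T^*Y'\dto T^*Y$. It is the pullback of the covering $T^*(Y'/B)\dto T^*(Y/B)$ of relative cotangent bundles, and it is equivariant if the data are.
\end{lemma}

\begin{proof}
Take a point of the skew conormal bundle of $\cU_b$, and extend its two components to covectors $\alpha$ on $Y$ and $\beta$ on $Y'$. The restriction of $\alpha-\beta$ to $T\cU$ comes from $T_b^*B$. So for each $\alpha$ exactly one $\beta$ makes it vanish, and conversely. Thus both projections of the skew conormal bundle of $\cU$ are pullbacks of their relative versions.
\end{proof}

\begin{definition}
A \emph{coisotropic fibration} is a dominant $G$-map $Y\to B$ together with an equivariant family of unipotent normal subgroups $K_b\subset G_b$, such that $K_b$ acts trivially on $Y_b$ and
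\begin{equation}\label{coiso}
\f k_b^\xi\subset\f g_b\qquad\text{for general }\eta\in T^*Y,
\end{equation}
where $\xi=\mu(\eta)$ and $b$ is the image of $\eta$. We put $J_b=G_b^\circ/K_b$.

A \emph{reduction} of $X$ is a symplectic covering $T^*Y\dto T^*X$ together with a coisotropic fibration $Y\to B$, such that $K_b$ has a dense orbit in $\cH_y$ for general $y\in Y$ with image $b$.
\end{definition}

Since $\xi$ vanishes on the ideal $\f k_b$ of $\f g_b$, the inclusion \eqref{coiso} is an equality. The covering of a reduction is unipotent, because $K_b\subset(G_y)_u$. The map from $X$ to a point, with trivial $K$, is a reduction.

Stein factorization preserves these conditions, and we always assume the general fiber $Y_b$ to be irreducible. If $\wt B\to B$ is a generically finite dominant $G$-map, then a reduction $Y\to B$ gives a reduction $Y\times_B\wt B\to\wt B$, with the same fibers and the same groups $J_b$.

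\begin{lemma}\label{compare}
Let $Y\to B$ be a coisotropic fibration.

{\rm (a)} Let $\eta\in T^*Y$ be general and let $\bar\eta$ be its restriction to $Y_b$. Then $\Lambda_\eta$ is canonically isomorphic to the space $\Lambda_{\bar\eta}$ of the $J_b$-variety $Y_b$.

{\rm (b)} $Y$ is horospherical if and only if the general $J_b$-variety $Y_b$ is.
\end{lemma}

\begin{proof}
Let $\bar\xi\in\f j_b^*$ be the form induced by $\xi$. It is the moment of $\bar\eta$. From $\f k_b^\xi=\f g_b$ we get $\f g_b^\xi=\f k_b+\f g_\xi\subset\f g_b$. Hence $G_\xi^\circ$ maps onto $(J_b)_{\bar\xi}^\circ$, and we obtain a surjection $A_\eta\to A_{\bar\eta}$. A torus in its kernel lifts to a torus in $G_\xi$ that fixes the base point of $\eta$. By Lemma \ref{flat}(b) this lift fixes $\eta$. So the kernel contains no nontrivial torus, which proves (a).

If $\f p\supset\f k_b$, then $\f p^\xi\subset\f g_b$. Therefore the polarizations of $\xi$ that contain $\f k_b$ are exactly the preimages of the polarizations of $\bar\xi$. This proves (b).
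\end{proof}

\begin{lemma}\label{compose}
Let $Y\to B$ be a reduction of $X$. Let $Y'$ and $\cU$ be equivariant data as in Lemma \ref{relative}, with $K_b$ acting trivially on $Y'_b$.

{\rm (a)} $Y'\to B$ is a coisotropic fibration.

{\rm (b)} Let $y'\in Y'_b$ be general and $K_b\subset K'\subset G_{y'}$. If $K'$ has a dense orbit in the fiber $\cU_{y'}\subset Y_b$, then it has a dense orbit in the subvariety $\cH_{y'}\subset X$ attached to $T^*Y'\dto T^*X$.

{\rm (c)} Suppose that $Y'\to B'\to B$ and $K_{b'}\supset K_b$ are equivariant data that give a reduction of the general $J_b$-variety $Y_b$. Then $Y'\to B'$ is a reduction of $X$.
\end{lemma}

\begin{proof}
The covering $T^*Y'\dto T^*Y$ preserves $\xi$ and $b$, whence (a). It sends a general covector at $y'$ to a covector at a point $y$ of the dense $K'$-orbit in $\cU_{y'}$. The latter covector goes to a covector at a point of the dense $K_b$-orbit in $\cH_y$. As $y$ runs through a $K'$-orbit, these $K_b$-orbits sweep out one $K'$-orbit. This gives (b). Finally, $\f k_{b'}^\xi\subset\f k_b^\xi=\f g_b$, so condition \eqref{coiso} for $B'$ can be checked inside $\f j_b$. Together with (b) this gives (c).
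\end{proof}

\section{Legendre transforms and Jacobi actions}

Let a connected group $J$ act on $X$, and let $U\subset J$ be a normal vector subgroup that acts nontrivially. The $U$-orbits are affine spaces. Denote by $X^\vee$ the variety of affine hyperplanes in general $U$-orbits. The stabilizer in $U$ of a point of $X^\vee$ is a hyperplane $K\subset U$.

\begin{lemma}\label{legendre}
The incidence relation defines a symplectic covering $T^*X^\vee\dto T^*X$ of degree one. The map sending a point of $X^\vee$ to its group $K$ makes it a reduction of $X$.
\end{lemma}

\begin{proof}
A nonzero covector on $\mathbb P^m$ is conormal to exactly one hyperplane through its base point. So the skew conormal bundle of the incidence variety is birational to $T^*\mathbb P^m$ and, by symmetry, to the cotangent bundle of the dual space. Lemma \ref{relative}, applied over $X/U$, gives the first claim. For a general covector the form $\xi|_{\f u}$ is nonzero and has kernel $\f k$. Hence $a\in\f k^\xi$ means $[a,\f k]\subset\f k$, which is \eqref{coiso}. Each hyperplane is an orbit of its group $K$.
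\end{proof}

\begin{proposition}\label{jacobi}
Every $G$-variety $X$ has a reduction $X'\to B$ such that $T^*X'\dto T^*X$ has degree one and the general action $J_b:X'_b$ is a Jacobi action. For solvable $G$ one can also achieve $\dim (J_b)_u\le1$.
\end{proposition}

\begin{proof}
Among the reductions of degree one take one with minimal $\dim J_b$. Let $U_b\subset J_b$ be an equivariant family of nontrivial normal vector subgroups. Then $U_b$ acts nontrivially on $X'_b$, since otherwise we could enlarge $K_b$. Also $\dim U_b=1$, since otherwise Lemmas \ref{legendre} and \ref{compose}(c) would lower $\dim J_b$.

Suppose that $\f n=\operatorname{Lie}(J_b)_u$ is nonzero, and let $\f z\subset\f z_2$ be its center and second center. Apply the above to the center $\f u$ of $\f z_2$. It contains $\f z$, so $\f u=\f z$ is a line acting nontrivially. Since $[\f z_2,[\f n,\f n]]=0$, we have $\f z_2\cap([\f n,\f n]+\f z)=\f z$. A nonzero ideal of $\f n/\f z$ must meet the center $\f z_2/\f z$ nontrivially. So $[\f n,\f n]\subset\f z$, and $\f n$ is a Heisenberg algebra.

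If $G$ is solvable, a complete $G$-stable flag in $\f g$ induces an equivariant family of complete flags of ideals in $\f n$. A two-dimensional member would be abelian, so $\dim\f n\le1$.
\end{proof}

We fix notation for a Jacobi action of a group $J$. Write $J=R\ltimes N$ with $R$ reductive, and $\f n=V\oplus\f z$ with $R$-stable $V$ and center $\f z=\KK z$. Then $[v,w]=\omega(v,w)z$ for a symplectic form $\omega$ on $V$. The pair $(R,V)$ is unique up to conjugation by $N$. Let $R'=[R,R]$ and $J'=R'N$, let $\f c$ be the center of $\f r$, and let $\chi\in\f c^*$ be the weight of $z$. Put $\epsilon=0$ if $\chi=0$, and $\epsilon=1$ otherwise. If $N$ is trivial, we put $V=\f z=0$ and $\chi=0$, and omit all conditions on $\xi(z)$. We identify $\f r'$ with its dual by the Killing form.

Let $\xi\in\f j^*$ with $\xi(z)\ne0$, and write $\xi|_V=\xi(z)\omega(v,\cdot)$. The form $\xi\circ\operatorname{Ad}\exp(-v)$ is the unique $N$-conjugate of $\xi$ that vanishes on $V$. Its restriction $\rho(\xi)$ to $\f r'$ is given by
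\begin{equation}\label{rho}
\rho(\xi)(a)=\xi(a)+\tfrac12\,\xi(z)\,\omega(v,av).
\end{equation}
If $\xi|_V=0$, then $V$, $\f r'$ and $\f c\ltimes\f z$ are mutually orthogonal for $\omega_\xi$. In this case
\begin{equation}\label{rank}
\f j_\xi=\f r'_{\rho(\xi)}\oplus(\text{center of }\f c\ltimes\f z),\qquad
\operatorname{rk}\omega_\xi=\dim V+\dim R'\rho(\xi)+2\epsilon .
\end{equation}
By conjugation the formula for the rank holds whenever $\xi(z)\ne0$. We call the Jacobi action \emph{nilpotent} if the general value of $\rho\circ\mu$ is nilpotent. Then all its values are nilpotent.

\begin{lemma}\label{trivialW}
For a nilpotent Jacobi action $J:X$ we have $W_X=1$.
\end{lemma}

\begin{proof}
Conjugate a general $\eta$ so that $\xi|_V=0$. By \eqref{rho}, $d_\xi\rho$ is the restriction to $\f r'$. There are finitely many nilpotent orbits, so near $\eta$ the map $\rho\circ\mu$ takes values in one orbit. Hence $\f r'_{\rho(\xi)}$ annihilates the image of $d_\eta\mu$, and so lies in $\f j_\eta$. By \eqref{rank}, $\f j_\xi\cap\f j'\subset\f j_\eta+\f z$. Thus a multiple of every character of $A_\eta$ comes from a character of the torus $J/J'$. Such characters are fixed by the monodromy.
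\end{proof}

\section{Families of unipotent orbits}

Let $\lambda$ be a one-parameter subgroup of a connected group $J$, and let $\f j=\f j_-\oplus\f j_0\oplus\f j_+$ be the decomposition by the signs of its weights. We have the connected groups $J_0=Z_J(\lambda)$, $J_+=\exp\f j_+$ and $J_\ge=J_0\ltimes J_+$. Identify $\f j_0^*$ with the $\lambda$-fixed subspace of $\f j^*$, and put
$$\Theta=\{\xi\in\f j_0^*\mid \f j_\xi\subset\f j_0\}.$$
This is the open subset of $\f j_0^*$ where $\omega_\xi$ puts $\f j_+$ and $\f j_-$ in duality.

\begin{proposition}\label{cell}
Let $X$ be a smooth $J$-variety and $\Sigma$ an irreducible component of $\mu^{-1}(\Theta)$. There is a $J_0$-variety $X_1$ of $J_+$-orbits in $X$ with the following properties.

{\rm (a)} $T^*X_1\sim\Sigma$, compatibly with the maps to $\f j_0^*$.

{\rm (b)} $Y=J*_{J_\ge}X_1\to J/J_\ge$, with the conjugates of $J_+$, is a reduction of $X$.

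{\rm (c)} Its covering $T^*Y\dto T^*X$ is birationally the map $J*_{J_0}\Sigma\to T^*X$.
\end{proposition}

\begin{proof}
For $\xi\in\Theta$ we have $\f j\xi+\f j_0^*=\f j^*$. So $J*_{J_0}\Theta\to\f j^*$ is \'etale, and so is its pullback $J*_{J_0}\mu^{-1}(\Theta)\to T^*X$. In particular $\mu^{-1}(\Theta)$ is smooth and $\Sigma$ is open in it.

The orbit $J_+\xi$ is free and lies in $\xi+\f j_\ge^\perp$, which has the same dimension. Unipotent orbits in affine varieties are closed, so the two coincide. Hence $J_+\times\Theta\to\f j_+^\perp$ is an open embedding, and $J_+\Sigma\cong J_+\times\Sigma$ is open in $\mu^{-1}(\f j_+^\perp)$.

In the closure of the projection of $J_+\Sigma$ to $X$, choose a smooth dense open $J_\ge$-stable subset $X^\circ$ with a smooth quotient map to $X_1=X^\circ/J_+$. Let $\cN\subset T^*X$ be the conormal bundle to the foliation of $X^\circ$ by $J_+$-orbits. It is irreducible, and it is the whole part of $\mu^{-1}(\f j_+^\perp)$ over $X^\circ$. Shrinking $\Sigma$, we may therefore assume that $J_+\Sigma$ is open in $\cN$.

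The family of orbits parameterized by $Y$ has
$$HT^*X=J*_{J_\ge}\cN\sim J*_{J_0}\Sigma,$$
which is generically \'etale over $T^*X$. Hence $\dim Y=\dim X$. The common pullback of $d\theta_X$ and $d\theta_Y$ is generically nondegenerate, so $HT^*X\to T^*Y$ is generically \'etale too. We show that it has degree one.

This map is induced by a map $\cN\to T^*Y|_{X_1}$. A point of the target is a pair $(\zeta,\xi)\in T^*X_1\times\f j_+^\perp$ with $\xi|_{\f j_0}=\mu_{X_1}(\zeta)$. The map is $\alpha\mapsto(r(\alpha),\mu(\alpha))$, where $r:\cN\to T^*X_1$ is the restriction to $X^\circ$. Over $\Theta$ it takes the form
$$\mathrm{id}\times r|_\Sigma:\ J_+\times\Sigma\longrightarrow J_+\times\mu_{X_1}^{-1}(\Theta).$$
So $r|_\Sigma$ is dominant and generically finite. A fiber $r^{-1}(\zeta)$ is an affine bundle over a $J_+$-orbit, hence irreducible, and it contains $J_+\times(r|_\Sigma)^{-1}(\zeta)$ as an open subset. Therefore $r|_\Sigma$ is birational. This proves (a) and (c). Finally, $\f j_+^\xi=\f j_\ge$ for $\xi\in J_+\Theta$, which gives (b).
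\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
{\bf Step 1.} We attach a torus to a general covector $\eta$ of a Jacobi action. Choose $(R,V)$ so that $\xi|_V=0$. Then $R'$ is the derived group of the connected stabilizer of $\xi|_{\f n}$, so it depends only on $\xi$. Let $\rho_s$ be the semisimple part of $\rho(\xi)$, let $M=Z_{R'}(\rho_s)$, and let $\f t\subset\f j_\xi$ be the center of $\f m$. Let $S(\eta)\subset R'$ be the torus whose Lie algebra is the Killing orthocomplement of $\f t\cap\f j_\eta$ in $\f t$.

The map $S(\eta)\to A_\eta$ has finite kernel. The form $\xi$ vanishes on $\f j_\eta$, and on $\f t$ it is the pairing with $\rho_s$. So $\rho_s\in\operatorname{Lie}S(\eta)$, and hence $Z_{R'}(S(\eta))=M$. By \eqref{rank}, $\f j_\xi$ centralizes $S(\eta)$.

{\bf Step 2.} Take the reduction $X'\to B$ of Proposition \ref{jacobi} and put $\mathcal T=T^*(X'/B)$. By Lemma \ref{compare}(a), $\Lambda$ is the pullback of the fiberwise local system on $\mathcal T$. Let $\wh{\mathcal T}\to\mathcal T$ be a component of its covering by bases. The fibers of $T^*X'\to\mathcal T$ are affine spaces, so
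\begin{equation}\label{hat}
\wh{T^*X}\sim T^*X'\times_{\mathcal T}\wh{\mathcal T}.
\end{equation}
Let $\wh{\mathcal T}\to\wh B\to B$ be the Stein factorization, and pass to the reduction $X''=X'\times_B\wh B\to\wh B$. For general $b\in\wh B$ the fiber $\wh{\mathcal T}_b$ is irreducible, so it is $\wh{T^*X''_b}$.

The tori $S(\eta)\subset J_b$ form an equivariant family over $\mathcal T$. Their spaces of rational characters are quotients of the $\Lambda_\eta$, so the family splits over $\wh{\mathcal T}$. Choose a cocharacter $\lambda(\hat\eta)$ of this split torus that has the same centralizer in $J_b$ as the whole torus. It depends equivariantly on $\hat\eta\in\wh{\mathcal T}$, because the connected group $G$ acts trivially on the lattice of cocharacters.

{\bf Step 3.} Fix a general $b\in\wh B$ and put $J=J_b$. By rigidity of tori, the $\lambda(\hat\eta)$ with $\hat\eta\in\wh{\mathcal T}_b$ are all conjugate to one $\lambda$. So $\wh{\mathcal T}_b=J*_{J_0}\wh\Sigma$, where $\wh\Sigma=\{\hat\eta\mid\lambda(\hat\eta)=\lambda\}$. This set is irreducible since $J_0$ is connected. By Step 1 it maps to a component $\Sigma$ of $\mu^{-1}(\Theta)$, and we get generically finite dominant maps
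\begin{equation}\label{tower}
\wh{\mathcal T}_b\longrightarrow J*_{J_0}\Sigma\longrightarrow T^*X''_b.
\end{equation}

Apply Proposition \ref{cell} to $\Sigma$. In the notation of Step 1 for a point of $\wh\Sigma$, we have $J_0=MZ(R)^\circ\ltimes N^\lambda$. So $J_0:X_1$ is a Jacobi action. The value of its map $\rho$ at $\xi$ is $\rho(\xi)|_{[\f m,\f m]}$, which is the nilpotent part of $\rho(\xi)$. Hence this action is nilpotent.

By Lemmas \ref{trivialW} and \ref{compare}(a), the local system $\Lambda$ of $J*_{J_\ge}X_1$ is trivial over a fiber of the map to $J/J_\ge$. It is equivariant and $J_\ge$ is connected, so it is trivial. Thus the second map in \eqref{tower} factors through $\wh{\mathcal T}_b$. Comparing degrees, we see that the first map is birational.

{\bf Step 4.} We assemble the fibers. Let $B'$ be the variety of pairs $(b,J_+)$ attached to the cocharacters $\lambda(\hat\eta)$. Let $\cU$ be the image of $\wh{\mathcal T}$ in $X''\times_{\wh B}B'$, and let $Y$ be its rational quotient by the groups $J_+$. These are $G$-varieties, and $\cU\subset X''\times_{\wh B}Y$.

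The normalizer of $J_+$ in $J$ has its Lie algebra in $\f j_+^\xi=\f j_\ge$, where $\xi\in\Theta$. It is connected, since its image in $R$ is parabolic. So it equals $J_\ge$, and $Y_b\to B'_b$ is the reduction $J*_{J_\ge}X_1\to J/J_\ge$ of Step 3. By Lemma \ref{compose}(c), $Y\to B'$ is a reduction of $X$.

By Step 3 the natural map from $\wh{\mathcal T}$ to the relative skew conormal bundle of $\cU$ is birational on general fibers. Hence $T^*(Y/\wh B)\sim\wh{\mathcal T}$. Lemma \ref{relative} and \eqref{hat} now give $T^*Y\sim\wh{T^*X}$.
\end{proof}

\section{The horospherical covering}

The general fibers of the reduction $Y\to B'$ just constructed are nilpotent Jacobi actions. We now describe such actions. Skew-orthogonal complements are denoted by $\angle$.

\begin{lemma}[cf. \cite{K3}]\label{terminal}
Let $L$ be a connected reductive group and $E$ a symplectic $L$-module. Suppose that the moment map $m(v)(a)=\frac12\omega(v,av)$ takes only nilpotent values. Then $E=E^L\oplus E'$, where $E'$ has a dense $L$-orbit and contains no nonzero isotropic submodule.
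\end{lemma}

\begin{proof}
Let $u$ be a highest weight vector of weight $\gamma\ne0$. Take $u'$ of weight $-\gamma$ with $\omega(u,u')\ne0$. Then $m(u+u')=m(u)+t+m(u')$, where the summands have weights $2\gamma,0,-2\gamma$, and $t\ne0$. If $m(u)$ were zero, this sum would not be nilpotent.

So $2\gamma$ is a root, and $m$ gives a quadratic form without nontrivial zeros on the space of highest weight vectors of weight $\gamma$. This space is therefore a line. A dominant root divisible by $2$ in the weight lattice is the highest root of a factor of type $C_n$, $n\ge1$. Thus the sum $E'$ of the nontrivial simple submodules is a sum of standard modules of distinct symplectic factors of $L$. Both claims follow.
\end{proof}

\begin{lemma}\label{stab}
Let $J:X$ be a nilpotent Jacobi action. After translating a general point $x$ by an element of $N$, we have
$$\f j'_x=\f q\oplus I,$$
where $Q=L\ltimes Q_u$ is a parabolic subgroup of $R'$ and $I\subset V$ is an isotropic $Q$-submodule. The group $Q_u$ acts trivially on $E=I^\angle/I$, and the $L$-module $E$ satisfies the hypothesis of Lemma \ref{terminal}. The forms $\xi\in\f j_x^\perp$ with $\xi(z)=1$ are mapped by $\rho$ onto $m(E)+\f q_u$.
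\end{lemma}

\begin{proof}
Put $\f h=\f j'_x$, and let $\f q$ be its image in $\f r'$. The space $\f j_x^\perp=\mu(T_x^*X)$ restricts onto $\f h^\perp\subset\f j'^*$. Let $\xi\in\f h^\perp$ with $\xi(z)=1$. We may add to $\xi$ any element of $\f q^\perp\subset\f r'$. So by \eqref{rho} the whole space $\rho(\xi)+\f q^\perp$ consists of nilpotent elements, and hence so does $\f q^\perp$.

The Killing quadratic form vanishes on $\rho(\xi)+\f q^\perp$. This gives $\f q^\perp\subset\f q$ and $\rho(\xi)\in\f q$. In particular $\f q^\perp$ is an ideal of $\f q$. A subalgebra of a semisimple Lie algebra is parabolic if its orthocomplement is a subalgebra consisting of nilpotent elements \cite[Ch.~VIII, \S10, Thm.~1]{bou}. So $\f q$ is parabolic and $\f q^\perp=\f q_u$.

Conjugating by $N$, we move a Levi subgroup of $(J'_x)^\circ$ into $R'$, where it becomes a Levi subgroup $L$ of $Q$. The subalgebra $\f h\cap\f n$ meets $\f z$ trivially. So it is the graph of an $L$-invariant linear form on an isotropic $Q$-submodule $I\subset V$. Conjugation by an element of $\exp V^L$ makes this form zero. Now $\f l\oplus I\subset\f h$.

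For each $v\in I^\angle$ there is $\xi\in\f h^\perp$ with $\xi(z)=1$ and $\xi|_V=\omega(v,\cdot)$, and no other $v$ occurs. If $a+w+tz\in\f h$, where $a\in\f q$ and $w\in V$, then
$$\rho(\xi)(a)=\tfrac12\omega(v,av)-\omega(v,w)-t.$$
For $a\in\f q_u$ this vanishes for all $v\in I^\angle$. Hence $t=0$, $w\in I$ and $aI^\angle\subset I$. Thus $\f h=\f q\oplus I$, and $Q_u$ acts trivially on $E$. Taking $a\in\f l$, we see that the $\f l$-component of the nilpotent element $\rho(\xi)\in\f q$ is $m(v\bmod I)$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{criterion}
Suppose in Lemma \ref{stab} that, for general $x$, the subspace $I$ is $\f c$-stable and $E^L=0$. Then $X$ is horospherical. This applies in particular if $V=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{terminal}, $L$ has a dense orbit in $E$. On this orbit $\ker d_vm=(\f lv)^\angle=0$, so $m(E)$ contains a dense nilpotent orbit $\mathcal O$ of dimension $\dim E$. By the theorem on induced orbits \cite[Thm.~7.1.1]{CM}, a general element of $\mathcal O+\f q_u$ has an $R'$-orbit of dimension $\dim\mathcal O+2\dim\f q_u$. Put $\f h=\f q\oplus I$ and $\hat{\f p}=\f h\oplus\f c\oplus\f z$. For general $\xi\in\f j_x^\perp$, formula \eqref{rank} gives
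$$\operatorname{rk}\omega_\xi=2(\dim V-\dim I+\dim\f q_u+\epsilon)=2(\operatorname{codim}\hat{\f p}+\epsilon).$$

The algebra $\hat{\f p}$ is the normalizer of $\f h$ in $\f j$. Indeed, it normalizes $\f h$. Modulo $\hat{\f p}$, an element of the normalizer is a vector $w\in I^\angle$ with $\f qw\subset I$, and $E^L=0$ forces $w\in I$. As $\f h$ is an ideal of $\f j_x$, we get $\f j_x\subset\hat{\f p}$.

The subalgebra $\f j_x/\f h$ of $\hat{\f p}/\f h=\f c\ltimes\f z$ meets $\f z$ trivially, so it is abelian. Let $\f p/\f h$ be a maximal abelian subalgebra containing it. It has codimension $\epsilon$ in $\f c\ltimes\f z$. Then $[\f p,\f p]\subset\f j_x\subset\f p$. So $\f p$ is isotropic for $\omega_\xi$, and its codimension is $\frac12\operatorname{rk}\omega_\xi$. Hence it is a polarization.
\end{proof}

One more Legendre transform gives the hypotheses of Lemma \ref{criterion}. Let $J:X$ be a nilpotent Jacobi action with $N$ nontrivial. The map $x\mapsto\f q$ shows that $X\sim J*_PX_1$, where $P=QZ(R)^\circ N$ is a parabolic subgroup of $J$. The fiber $X_1$ is irreducible, since $P$ is connected. Choose a maximal isotropic $P$-submodule $\wt I$ of $V=\f n/\f z$. Its preimage $U\subset N$ is a normal vector subgroup of $P$, and we form $X_1^\vee$ with respect to $U$.

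\begin{proposition}\label{last}
The incidence relation defines a symplectic covering of degree one from $T^*(J*_PX_1^\vee)$ to $T^*X$, and $J*_PX_1^\vee$ is horospherical.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{legendre} and \ref{relative}. In particular the new action is a nilpotent Jacobi action. Let $y=Kx$ be a general point of $X_1^\vee$, with $x$ normalized as in Lemma \ref{stab}. The hyperplane $\f k\subset\wt I\oplus\f z$ is the graph of a linear form $\varphi$ on $\wt I$ that vanishes on $\wt I\cap I$.

The module $(\wt I\cap I^\angle)/(\wt I\cap I)$ is isotropic in $E$, so by Lemma \ref{terminal} the group $Q$ acts on it trivially. For $q\in Q$ the form $q\varphi-\varphi$ therefore vanishes on $\wt I\cap I^\angle$. So it equals $\omega(i,\cdot)|_{\wt I}$ for some $i\in I$. The element $\exp(-i)q$ fixes $x$ and normalizes $K$, hence it fixes $y$. As $J_y\subset P$, the parabolic subgroup that Lemma \ref{stab} attaches to $y$ is again $Q$. The isotropic $Q$-submodule $I_y$ attached to $y$ contains $\wt I$, because $K\subset J_y$.

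By maximality, $\wt I^\angle/\wt I$ has no nonzero isotropic $P$-submodule. Hence all its submodules are nondegenerate, and it is an orthogonal sum of simple ones. On each of these $\f c$ acts by a scalar, which must be $\chi/2$. So every $Q$-submodule of $\wt I^\angle/\wt I$ is a $P$-submodule. It follows that $I_y=\wt I$ and that $Q$ fixes no nonzero vector of $I_y^\angle/I_y$. Now apply Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
We keep the maps $Y\to B'\to\wh B\to B$ of Section 4. If the general $J_{b'}$ is reductive, then $Y$ is horospherical by Lemmas \ref{criterion} and \ref{compare}(b), and we take $\Hor=\wt Y=Y$. Otherwise we have to choose $\wt I$ equivariantly, and without losing the Galois property.

{\bf Step 1.} Let $B''$ be the variety of pairs $(b',P)$ attached to general points of $Y$, where $P\subset J_{b'}$ is the parabolic subgroup defined above. For general $b\in\wh B$ the fiber $B''_b$ is a homogeneous space of $G_b^\circ$ with connected stabilizers. Indeed, this holds for $B'_b=J/J_\ge$, and parabolic subgroups are connected.

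Let $\cI\to B''$ parameterize the isotropic $P$-submodules $\wt I$ of the largest dimension that occurs at a general point of $B''$. The stabilizer in $G$ of a point of $\cI$ has finite index in the stabilizer of its image. Take an irreducible subvariety of $\cI$ that is generically finite and dominant over $B''/G$. The closure $\cI_0$ of its $G$-saturation is then generically finite and dominant over $B''$.

Let $\cI_0\to B^\sharp\to\wh B$ be the Stein factorization. A general fiber of the first map is irreducible and covers $B''_b$ equivariantly for $G_b^\circ$. The stabilizers in $B''_b$ are connected, so this covering has degree one. Thus $\cI_0\sim B''\times_{\wh B}B^\sharp$.

{\bf Step 2.} Let $\wt B$ be the Galois closure of $B^\sharp\to B$. It is a component of a fiber power of $B^\sharp$, so $G$ acts on it. Consider the reduction
$$\wt Y=Y\times_{\wh B}\wt B\longrightarrow B'\times_{\wh B}\wt B.$$
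By Step 1 it carries an equivariant choice of $\wt I$. Apply Proposition \ref{last} to its fibers, and call the resulting $G$-variety $\Hor$. By Lemma \ref{relative}, $T^*\Hor\dto T^*\wt Y$ has degree one. By Lemmas \ref{compose}(a) and \ref{compare}(b), $\Hor$ is horospherical. The preimage in $G$ of the group $K$ attached to $y\in\Hor$ is unipotent and normal in $G_y$. So $T^*\Hor\dto T^*X$ is unipotent by Lemma \ref{compose}(b).

We have $\KK(B)\subset\KK(T^*X')=\KK(T^*X)$. The field $\KK(T^*\wt Y)$ is generated by $\KK(\wh{T^*X})$, which is Galois over $\KK(T^*X)$, and by $\KK(\wt B)$, which is Galois over $\KK(B)$. Hence it is Galois over $\KK(T^*X)$, and its group maps onto $W_X$. This proves (ii).

{\bf Step 3.} For a Jacobi action we take $B$ to be a point. Then $\wt B$ is a point and $\wt Y=Y$.

Let $G$ be solvable. A multiple of any character of $G_\xi^\circ$ extends to $G$, so $W_X=1$. Proposition \ref{jacobi} gives a reduction $X'\to B$ of degree one whose fibers have trivial $R'$ and $V=0$. By Lemmas \ref{criterion} and \ref{compare}(b) we can take $\Hor=Y=X'$.
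\end{proof}

\begin{remark}\label{reductive}
Let $G$ be reductive. Then $\Hor=Y$ and $\wh{T^*X}\sim G*_{J_0}\Sigma$, where $J_0=Z_G(\mu(\eta)_s)$ for general $\eta\in\Sigma$. Take a Cartan subalgebra $\f t\subset\f j_0$. The map $[g*\eta]\mapsto(g\eta,\mu(\eta)_s)$ is generically injective, so it identifies $\wh{T^*X}$ with a component of $T^*X\times_{\f t/W}\f t$. Hence $W_X$ is the group of \cite{K1,K2}.

The group $G_y$ contains a maximal unipotent subgroup of $G$, which contains $(G_y)_u$. So $\cH_y$ is the closure of a horosphere. The covering factors through $T^*\bar Y$, where $\bar Y$ is the variety of distinct subvarieties $\cH_y$. This variety is horospherical, so $W_{\bar Y}=1$ by \cite{K1}, and comparison of degrees gives $Y\sim\bar Y$. Thus Theorem \ref{main} contains the covering theorem of \cite{zh}.
\end{remark}

\begin{corollary}
For any connected linear algebraic group $G$, the closure of $\mu(T^*X)$ is the closure of the union of the spaces $\f g_y^\perp$ over general $y\in\Hor$. Its general element admits a polarization. In particular, for every closed subgroup $H\subset G$ a general element of $\f h^\perp$ admits a polarization.
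\end{corollary}

\begin{proof}
The covering commutes with the moment maps, and $\Hor$ is horospherical. For the last claim take $X=G/H$. A dense open $G$-stable subset of $\overline{G\f h^\perp}$ meets $\f h^\perp$ in a dense open set.
\end{proof}

For reductive $G$ this follows from \cite{K1}. For trivial $H$ it follows from the classical existence of polarizations of regular forms \cite[\S1.12]{dix}.

\section{The Galois group}

Both examples use one construction, which turns a disconnected group into a stabilizer. Let $L$ be a connected group with a normal subgroup $Z\cong\mathbb G_a$, and let $U$ be an $L/Z$-module. Let $H\subset L$ be the stabilizer of an element $\nu\in\operatorname{Hom}(U,\f z)$. Put
$$G=L\ltimes U,\qquad G_1=H\ltimes U,\qquad K=\{u-\nu(u)\mid u\in U\}\subset U\times Z.$$
Then $K$ is a hyperplane in the normal vector subgroup $U\times Z$. Its normalizer is $G_1$, and $G_1/K\cong H$. Let $X_1$ be an irreducible $H$-variety on which $Z$ acts nontrivially. As in the proof of Lemma \ref{legendre},
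$$X=G*_{G_1}X_1\longrightarrow G/G_1=L/H,$$
with the conjugates of $K$, is a coisotropic fibration.

Recall that a reductive subgroup of $GL_m$ has an affine quotient, and so is the stabilizer of a vector in some module. For reductive groups $W_X$ is generated by reflections \cite{K1}. No such restriction holds in general.

\begin{proposition}
Every finite subgroup $\Gamma\subset GL_n(\mathbb Z)$, with its action on $\mathbb Q^n$, is the little Weyl group of a homogeneous space of a connected group.
\end{proposition}

\begin{proof}
Let $T$ be the torus with character lattice $\mathbb Z^n$, and embed $T\rtimes\Gamma$ in $GL_m$. Take $L=GL_m\times Z$, choose $\nu$ with stabilizer $H=(T\rtimes\Gamma)\times Z$, and put $X_1=H/\Gamma\cong T\times Z$. By Lemma \ref{compare}(a), $\Lambda$ is the pullback of the local system with fiber $\mathbb Q^n$ attached to the connected $\Gamma$-covering $L/H^\circ\to L/H$. The fibers of $T^*X\to L/H$ are irreducible, so $W_X=\Gamma$.
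\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf Step 1.} Let $N$ be the three-dimensional Heisenberg group, with center $Z$, and let $L=GL(V)\ltimes N$. Let $F\subset GL(V)$ be the preimage of a Klein four-group in $PGL(V)$. It preserves no line in $V$. Realize $F$ as the stabilizer of a vector $e$ in a $GL(V)$-module $D$. Choose $U$ with $\operatorname{Hom}(U,\f z)=D\oplus S^2D$, and put $\nu=(e,e^2)$. The closure of $L\nu$ lies in the graph of the squaring map, so it contains no affine line.

We have $H=F\ltimes N$, and we take $X_1=H/F\cong N$. Put $J=H^\circ=\mathbb G_m\ltimes N$. By \eqref{rank}, a general form on $\f j$ has zero stabilizer in $\f j$. So $\Lambda=0$ and $W_X=1$ by Lemma \ref{compare}(a). The group $F$ acts generically freely on $V^*$, hence $H$ acts generically freely on $T^*X_1$. Therefore the stabilizer of a general point of $T^*X$ lies in a conjugate of $K$, and so it is unipotent.

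{\bf Step 2.} Suppose that $T^*Y\dto T^*X$ has degree one and that $Y$ is horospherical. The projection $T^*X\to L/H=L\nu$ is given by $\xi|_{\f u}/\xi(z)$. For general $y\in Y$, the covectors at $y$ with $\xi(z)=1$ give an affine subspace of $\overline{L\nu}$, which must be a point. Hence $Y\sim G*_{G_1}Y_1$, the covering is a map over $G/G_1$, and $K$ acts trivially on $Y_1$. The fiber $Y_1$ has dimension three, and it is irreducible because the degree is one. By Lemma \ref{compare}(b) it is a horospherical $J$-variety.

Let $\f s=\f j_y$ for general $y\in Y_1$. Then $\f s\ne0$, $z\notin\f s$, and $\f s$ is an ideal in a two-dimensional subalgebra of $\f j$. Up to conjugation, a nonzero algebraic subalgebra of $\f j$ that does not contain $z$ is one of the following: $\f c=\operatorname{Lie}\mathbb G_m$, a line in $\f n$, or $\f c\oplus\ell$ for a line $\ell\subset V$.

{\bf Step 3.} We exclude the three cases. The subalgebra $\f c$ is its own normalizer, so $\f s\ne\f c$.

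If $\f s$ is a line in $\f n$, then $J$ has a dense orbit in $Y_1$. The image of $\f j_y$ in $V$ is a line, and it is constant on this orbit, since $J$ acts trivially on $\mathbb P(V)$. The orbit is $F$-stable, so the line is $F$-stable. This is impossible.

Finally let $\f s=\f c\oplus\ell$. A general form in $\f s^\perp$ is conjugate under $\exp\ell$ to a form vanishing on $V$, and the latter is fixed by $-1\in\mathbb G_m\subset J_y$. So for general $\eta\in T_y^*Y$, an involution in $J_y$ fixes the form $\bar\xi\in\f j^*$ induced by $\xi=\mu(\eta)$. The orbit $K\xi$ is closed, lies in $\xi+\f g_1^\perp$, and has tangent space $(\f k^\xi)^\perp=\f g_1^\perp$. Thus $K\xi=\xi+\f g_1^\perp$, and the involution lifts to $G_y\cap G_\xi$. The semisimple part of this lift is nontrivial, and it fixes $\eta$ by Lemma \ref{flat}(b). This contradicts Step 1.
\end{proof}

\end{document}
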